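\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Helical vortices of arbitrary thickness]{Helical vortices of arbitrary thickness with compactly supported cross-sectional vorticity for the Euler equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
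We construct travelling helical vortices without swirl for the incompressible Euler equations in $\R^3$ whose cross-sectional vorticity is $C^\infty$ and compactly supported, with no restriction on the size of the core. The pitch, the radius of the helix and the area of the cross-section are all arbitrary. The same holds for vortex patches and for any prescribed bounded nonnegative distribution of vorticity. The solutions form connected families. As the area tends to zero they converge to a helical filament moving by the binormal flow. For large area, the patches and the solutions with a Lipschitz nonlinearity are hollow tubes.
\end{abstract}
\maketitle

\section{Introduction}
The vorticity $\vec\omega=\nabla\times\mathbf u$ of an ideal incompressible fluid filling $\R^3$ obeys
\begin{equation}\label{euler}
\vec\omega_t+(\mathbf u\cdot\nabla)\vec\omega=(\vec\omega\cdot\nabla)\mathbf u,\qquad \nabla\cdot\mathbf u=0 .
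\end{equation}
Da Rios and Levi-Civita predicted that a vortex tube of radius $\ve\ll1$ and circulation $2\pi$ follows, in the time $\tau=|\log\ve|\,t$, the binormal flow
\begin{equation}\label{binormal}
\partial_\tau\gamma=\tfrac12\,\partial_s\gamma\times\partial_s^2\gamma ,
\end{equation}
where $s$ is arclength. A conditional justification is given in \cite{JS}. Circles and helices move rigidly under \eqref{binormal}, so one expects exact Euler flows of permanent form near them. For circles, Fraenkel \cite{Fr} found thin vortex rings, and the theory was soon extended to rings of any thickness \cite{FB,No}.

For helices, thin vortices with rapidly decaying vorticity were obtained by D\'avila, del Pino, Musso and Wei \cite{DPMW}. Thin vortices in bounded helical domains and pipes appear in \cite{CW1,CW2}, clusters in \cite{GM}, and flows with swirl in \cite{QW,PW}. The Cauchy problem is studied in \cite{DLM,GZ}. The work closest to ours is that of Averkiou and Musso \cite{AM}. For all sufficiently small $\ve$, they use gluing to construct a classical helical vortex in the whole space whose cross-section is compact, with diameter of order $\ve$. This was extended to clusters in \cite{AMY}. In the opposite regime, Cao, Fan, Li and Qin \cite{CFLQ} bifurcate $m$-fold helical patches, $m\ge2$, from discs and annuli centred on the axis.

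Each of these constructions of travelling vortices stays close to a filament or to a columnar vortex. Lucas and Dritschel \cite{LD} computed helical patches of finite size, labelled by mean radius and centroid. Their algorithm could not fill this parameter plane, and they conjectured that the missing states are multiply connected. In this paper we remove the smallness assumption from the main theorem of \cite{AM}, and we show that every point of the parameter plane of \cite{LD} is attained.

\subsection{Setting of the problem}
Fix $h>0$. Write $x=(x',x_3)$ and $\vec\xi=(-x_2,x_1,h)$, and let $\mathcal R_\theta$ be the planar rotation by $\theta$. Put
\[
K=I-\frac{x'\otimes x'}{h^2+|x'|^2},\qquad L=\dv(K\nabla\,\cdot\,),\qquad (a,b)^\perp=(b,-a).
\]
If $w_t+\nabla^\perp\psi\cdot\nabla w=0$ and $-L\psi=w$ in $\R^2$, then $h^{-1}w(\mathcal R_{-x_3/h}x',t)\,\vec\xi$ solves \eqref{euler}; see \cite{ET,DPMW}. Its velocity is helically symmetric and orthogonal to $\vec\xi$. On $\{x_3=0\}$ it equals $(j_2,-j_1,x'\cdot j/h)$, where $j=K\nabla\psi$.

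We always invert $L$ with the Green's function $G$ of Section \ref{secG}, and write $\psi[W]=\int G(\cdot,y)W(y)\dd y$. Suppose that
\begin{equation}\label{semi}
W=F(u),\qquad u=\psi[W]-\tfrac\alpha2|x'|^2-\mu\qquad\text{in }\R^2 .
\end{equation}
Then $w=W(\mathcal R_{\alpha t}x')$ solves the planar system, so that
\begin{equation}\label{omega}
\vec\omega(x,t)=\tfrac1h\,W(\mathcal R_{\alpha t-x_3/h}\,x')\,\vec\xi(x)
\end{equation}
is a global solution of \eqref{euler}, in the weak sense if $W$ is merely bounded. It travels along the axis with speed $h\alpha$ and keeps its shape.

We call a function on $\R^2$ \emph{monotone} if, in polar coordinates, it is even in $\theta$ and nonincreasing in $\theta\in(0,\pi)$.

\begin{definition}\label{def}
Let $\Lambda\ge2\pi$. A \emph{helical vortex of size $\ve$ and radius $r_0$} is a monotone solution $W$ of \eqref{semi} such that
\begin{enumerate}
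\item[(a)] $F$ is nondecreasing, $F=0$ on $(-\infty,0]$, and $0<F\le\Lambda/(\pi\ve^2)$ on $(0,\infty)$;
\item[(b)] the cross-section $D=\{W>0\}=\{u>0\}$ is bounded, and
\[
|D|=\pi\ve^2,\qquad \int W=2\pi,\qquad \frac1{2\pi}\int x'\,W=(r_0,0).
\]
\end{enumerate}
\end{definition}
Since $r_0>0$, such a vortex is never columnar. Its \emph{profile} can be prescribed in either of two ways.
\begin{enumerate}
\item[(A)] We are given a continuous nondecreasing $f$ with $f=0$ on $(-\infty,0]$, $f>0$ on $(0,\infty)$ and $\sup f=\Lambda>2\pi$. We ask that $F(t)=f(t/\sigma)/(\pi\ve^2)$ for some $\sigma>0$.
\item[(B)] We are given a nonincreasing $g:(0,1)\to(0,\Lambda]$ with $\int_0^1g=2\pi$. We ask that $W$ be equimeasurable with $(\pi\ve^2)^{-1}g(|x'|^2/\ve^2)\mathbf 1_{\{|x'|<\ve\}}$.
\end{enumerate}
An example of (A) is $f(t)=4\pi e^{-1/t}$ for $t>0$. The choice $g\equiv2\pi$ in (B) gives vortex patches.

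\subsection{Statement of the main results}
\begin{theorem}\label{thm1}
Let $h>0$ and $r_0>0$, and fix a profile of type \textup{(A)} or \textup{(B)}. For every $\ve>0$ there is a helical vortex of size $\ve$ and radius $r_0$ with this profile. In case \textup{(A)} with $f\in C^\infty$, we have $W\in C_c^\infty(\R^2)$, and \eqref{omega} is a $C^\infty$ solution of \eqref{euler}. Moreover:
\begin{enumerate}
\item[(i)] For every compact interval $J\subset(0,\infty)$ there is a compact connected set of such solutions $(\ve,\alpha,W)\in\R^2\times L^1(\R^2)$ on which $\ve$ takes every value in $J$.
\item[(ii)] Every helical vortex satisfies $\alpha>-h^{-2}$.
\end{enumerate}
\end{theorem}

The next two results describe the ends of the range of $\ve$. They apply to all helical vortices, however they were obtained. The helix $\mathcal G=\{(r_0\cos\theta,r_0\sin\theta,h\theta):\theta\in\R\}$ evolves under \eqref{binormal} into $\mathcal G(\tau)=\mathcal G+\frac12(h^2+r_0^2)^{-1/2}\tau e_3$.

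\begin{theorem}\label{thm2}
Fix $h,r_0,\Lambda$, and put $\kappa_0=(1+r_0^2/h^2)^{1/2}$. Consider any family of helical vortices of radius $r_0$ and size $\ve\to0$. For small $\ve$ the set $D$ is a simply connected $C^1$ domain, and $\ve^{-1}(D-(r_0,0))$ converges in Hausdorff distance to the ellipse $\{\kappa_0y_1^2+\kappa_0^{-1}y_2^2<1\}$. Furthermore
\[
\alpha=\frac{|\log\ve|}{2h\sqrt{h^2+r_0^2}}+O(1),\qquad
\vec\omega\big(\cdot,|\log\ve|^{-1}\tau\big)\rightharpoonup2\pi\,\delta_{\mathcal G(\tau)}\mathbf T_{\mathcal G(\tau)}\quad\text{for all }\tau\in\R ,
\]
where $\delta_{\mathcal G(\tau)}$ is arclength measure and $\mathbf T_{\mathcal G(\tau)}$ is the unit tangent.
\end{theorem}

\begin{theorem}\label{thm3}
Fix $h,r_0$, and take either the patch profile or a profile \textup{(A)} with $f$ Lipschitz. Consider any family of helical vortices with this profile, radius $r_0$ and size $\ve\to\infty$. For large $\ve$ we have $D=\{r_-(\theta)<r<r_+(\theta)\}$, where $r_\pm$ are $C^1$ and comparable to $\ve^2/h$, and $\alpha\to-1/(2h^2)$. For patches, uniformly in $\theta$,
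\[
r_+-r_-\to d_*h,\qquad h\,r_\pm/\ve^2\to1/(2d_*),
\]
where $d_*=1.278\ldots$ is the root of $d=1+e^{-d}$.
\end{theorem}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} together give the conclusion of \cite[Theorem 1]{AM} for small $\ve$, and extend the existence statement to all $\ve>0$. The vorticity is $C^\infty$, whereas the nonlinearity $t_+^\gamma$ of \cite{AM} gives finite smoothness. At infinity $\mathbf u\to-h^{-1}e_3$. Thus (ii) says that, relative to the distant fluid, every helical vortex travels in the direction predicted by \eqref{binormal}.
\end{remark}

\begin{remark}
By (i), thin helical tubes and hollow tubes are joined by a connected set of Euler flows. The doubly connected patches of Theorem \ref{thm3} agree with the conjecture in \cite{LD}, although we do not identify the region where the algorithm of \cite{LD} fails. The number $d_*$ is Rayleigh's neutral wavenumber for a layer of uniform vorticity and unit thickness \cite{Ra}. For intermediate $\ve$ we do not prove that $D$ is connected. We also do not address uniqueness, or the polygonal configurations of \cite[Theorem 2]{AM}.
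\end{remark}

\subsection{Reduction of the problem}
The dilation $x'\mapsto x'/h$ replaces $(\ve,r_0,\alpha)$ by $(\ve/h,r_0/h,h^2\alpha)$. We therefore take $h=1$, and from now on $x$ is a point of $\R^2$.

We solve \eqref{semi} in a large disc by a fixed point argument among monotone functions, with $\alpha$ as an additional unknown that fixes the centroid. A fixed point scheme in a monotone class was used for planar dipoles by Huang and Tong \cite{HT}. For global branches of planar patches, see \cite{HMW,GH}.

Two a priori estimates take the place of a small parameter. Both come from the fact that $-\partial_\theta u$ is a positive supersolution of the linearised equation in a half-plane. The first forces vorticity far from the axis to gather near $\theta=0$. The second is the bound $\alpha>-1$, which makes the support compact. In both we play this stability property against derivatives of $u$, in the spirit of \cite{SZ}.

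\subsection{Notation}
We use polar coordinates $(r,\theta)$ with $|\theta|\le\pi$, and set
\[
s=\frac{r^2}2,\qquad\kappa=\sqrt{1+r^2},\qquad\rho=\kappa+\log\frac r{1+\kappa},\qquad z=e^{\rho+i\theta}.
\]
Then $\mathrm d\rho/\mathrm dr=\kappa/r$ and $\mathrm dx=\mathrm ds\dd\theta=(r^2/\kappa)\dd\rho\dd\theta$. The map $x\mapsto z$ is a smooth diffeomorphism of the plane. Both $\kappa$ and $\log r$ are $1$-Lipschitz in $\rho$.

Primed variables refer to a second point. A bar denotes the mean over $\theta$, and $\psi^\sharp=\psi-\bar\psi$. The disc $\{r<R\}$ is $B_R$. We write $A=\pi\ve^2$, $\lambda=\Lambda/A$ and $\Phi=\int_0^uF$. Thus $W\nabla u=\nabla\Phi$ and $0\le\Phi\le Wu$. Adding a constant to $\psi$ only changes $\mu$.

\subsection{Structure of the paper}
Section \ref{secG} collects estimates for the Green's function. Sections \ref{secS} and \ref{secA} contain the two a priori estimates. Theorem \ref{thm1} is proved in Section \ref{secE}, and Theorems \ref{thm2} and \ref{thm3} in Sections \ref{secT} and \ref{secK}.

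\section{The Green's function}\label{secG}
A direct computation gives
\begin{equation}\label{liou}
-r^2L(\sqrt\kappa\,\varphi)=\sqrt\kappa\,(-\partial_\rho^2-\partial_\theta^2+V)\varphi,\qquad V=\frac{r^2(3r^2-4)}{4\kappa^6},\qquad|V|\le\min\{\tfrac14,\kappa^{-2}\}.
\end{equation}
Let $g_n(\rho,\rho')>0$ be the Green's function of $-\partial_\rho^2+n^2+V$ on $\R$, and let $r_>=\max\{r,r'\}$. We define
\[
G(x,x')=-\frac1{2\pi}\Big(\log r_>+\frac{r_>^2}2\Big)+\sqrt{\kappa\kappa'}\,H,\qquad H=\frac1\pi\sum_{n\ge1}g_n(\rho,\rho')\cos n(\theta-\theta').
\]
This is the classical kernel of \cite{Ha}, and we extract its singular part as in \cite{Ok}. For $\psi=\psi[W]$ we have
\begin{equation}\label{mean}
\bar\psi_s=-M\Big(1+\frac1{r^2}\Big),\qquad M(s)=\frac1{2\pi}\int_{B_r}W,\qquad\psi^\sharp=\int\sqrt{\kappa\kappa'}\,H\,W\dd x'.
\end{equation}
In the last formula $W$ may be replaced by $W-\bar W$.

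\begin{lemma}\label{kernel}
Let $d$ be the distance from $(\rho,\theta)$ to $(\rho',\theta')$ on the cylinder. Then $g_1=\frac12e^{-|\rho-\rho'|}+O(\kappa^{-2})$, and
\begin{equation}\label{Hb}
|H|\le C\big(1+\log_+\tfrac1d\big)e^{-|\rho-\rho'|/2},\qquad|\partial_\rho H|\le C\big(1+\tfrac1d\big)e^{-|\rho-\rho'|/2}.
\end{equation}
Let $0\le W\le\lambda$, let $w$ be $W$ or $W-\bar W$, and let $m\ge\min\{\int\kappa|w|,\ \kappa(x)\int|w|\}$. Then at the point $x$
\begin{equation}\label{pot}
|\psi^\sharp|\le Cm\log\Big(2+\frac{\lambda r^2}m\Big),\qquad|\partial_\rho\psi^\sharp|\le C\big(m+r\sqrt{\lambda m}\big),\qquad|\psi^\sharp|+|\partial_\rho\psi^\sharp|\le C\lambda\kappa^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $g_n^0=e^{-n|\rho-\rho'|}/(2n)$. By comparison, $g_n\le e^{-\nu_n|\rho-\rho'|}/(2\nu_n)$ with $\nu_n^2=n^2-\frac14$. We insert this bound and $|V(\rho'')|\le\kappa^{-2}(1+|\rho-\rho''|)^2$ in the resolvent identity $g_n-g_n^0=-g_n^0Vg_n$, and get
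\[
n|g_n-g_n^0|+|\partial_\rho(g_n-g_n^0)|\le Cn^{-2}\kappa^{-2}e^{-|\rho-\rho'|/2}.
\]
With $g_n^0$ in place of $g_n$, the series for $H$ sums to $-\frac1{2\pi}\log|1-e^{-|\rho-\rho'|+i(\theta-\theta')}|$. This proves \eqref{Hb}.

Next, $\psi^\sharp=\iint\sqrt{\kappa/\kappa'}\,H\,r'^2w\dd\rho'\dd\theta'$, and the exponential in \eqref{Hb} absorbs any power of $\kappa/\kappa'$. The density $r'^2|w|$ has mass $\int\kappa|w|\dd x$, and it is at most $C\lambda r^2$ where $d\le1$. Splitting the integral at $d=\min\{1,\sqrt{m/(\lambda r^2)}\}$ gives the first two bounds in \eqref{pot}. The third follows from $r'^2|w|\le\lambda r'^2$.
\end{proof}

On bounded sets we also use Hadamard's parametrix. By \eqref{liou}, $G/\sqrt{\kappa\kappa'}$ is a symmetric fundamental solution of $-\Delta_z+\tilde V$, where $\tilde V=V/|z|^2$ is smooth. Hence
\begin{equation}\label{had}
\frac G{\sqrt{\kappa\kappa'}}=-\frac1{2\pi}\Big(1+\frac{\tilde V(z)+\tilde V(z')}8|z-z'|^2\Big)\log|z-z'|+G_{\rm reg}(z,z'),\qquad G_{\rm reg}\in C^2 .
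\end{equation}
Indeed, $(-\Delta_z-\Delta_{z'}+\tilde V(z)+\tilde V(z'))G_{\rm reg}$ is H\"older continuous, so Schauder estimates in four variables apply.

\begin{lemma}\label{mono}
Every monotone function $\phi$ satisfies $\int|\phi-\bar\phi|\dd\theta\le2\int\phi\cos\theta\dd\theta$. If also $\phi\ge0$, then $-\frac29\bar\phi\le\overline{\phi\cos2\theta}\le\bar\phi$. If $W$ is bounded, compactly supported and monotone, then $\psi[W]$ is monotone, and $-\partial_\theta\psi[W]>0$ in $\{x_2>0\}$ unless $W$ is radial.
\end{lemma}
\begin{proof}
It suffices to check the inequalities for $\phi=\mathbf 1_{\{|\theta|<a\}}$. They then read $a(\pi-a)\le\pi\sin a$ and $-\frac29\le\frac{\sin2a}{2a}\le1$.

Now take a line through the origin, and the side of it that contains $(1,0)$. There the difference between $\psi$ and its reflection is a supersolution of $-L$. It vanishes on the line and tends to zero at infinity, so it is nonnegative. Strict positivity follows from the strong maximum principle, because $-L(-\partial_\theta\psi)=-\partial_\theta W\ge0$ in $\{x_2>0\}$.
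\end{proof}

\section{Stability and angular confinement}\label{secS}
Let $R<\infty$ and $0\le\delta\le1$. A \emph{truncated solution} is a monotone function $W$ of mass $2\pi$ such that
\[
W=F(u)\mathbf 1_{B_R},\qquad u=\psi[W]+\delta x_1-\alpha s-\mu .
\]
Here $F$ is as in Definition \ref{def}(a), the set $D=\{u>0\}\cap B_R$ has area $A$, and either $\delta>0$ or $W$ is not radial. A helical vortex is a truncated solution with $\delta=0$, for every large $R$. We have $u\in W^{2,p}_{\rm loc}$ for all $p<\infty$. By Lemma \ref{mono}, $v=-\partial_\theta u$ is positive in $\{x_2>0\}$.

\begin{lemma}\label{stab}
For a truncated solution there is a Radon measure $Q\ge0$ on $B_R\cap\{x_2>0\}$ such that $\nabla W=Q\nabla u$ there, and
\begin{equation}\label{picone}
\int\zeta^2\dd Q\le\int_{\{x_2>0\}}K\nabla\zeta\cdot\nabla\zeta
\end{equation}
for every continuous compactly supported $\zeta\in H^1$ that vanishes on $\{x_2=0\}$.
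\end{lemma}
\begin{proof}
In the half-disc, $(r,u)$ are $C^1$ coordinates. So $\nabla W=Q\nabla u$, where $Q=v^{-1}r\dd r\dd F(u)$ plays the role of $F'(u)\dd x$. Since $-Lx_2=x_2(3+r^2)\kappa^{-4}$, we have $-Lv\ge-\partial_\theta W\ge vQ$ in the half-plane. If $\zeta$ is supported in the open half-plane, testing with $\zeta^2/v$ gives \eqref{picone}. In general, apply this to $(|\zeta|-\tau)_+$ and let $\tau\downarrow0$.
\end{proof}

\begin{prop}\label{KH}
There is an absolute constant $C$ such that every truncated solution satisfies $r^2\theta^2W\le C(1+|\alpha|)\kappa$ almost everywhere. Consequently
\begin{equation}\label{ang}
\int r(1-\cos\theta)\,W\le C(1+|\alpha|)\big(A+\sqrt A\big).
\end{equation}
\end{prop}
\begin{proof}
The function $\varpi=r^2W/\kappa$ is the density of $W\dd x$ in the variables $(\rho,\theta)$, so it has mass $2\pi$. Let $\Theta=\operatorname{ess\,sup}\theta^2\varpi$, which is finite. Fix a point $(\rho_0,\theta_0)$ of $B_R$ with $0<\theta_0<\pi$, and put
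\[
\mathcal B=\{\rho_0-\theta_0<\rho<\rho_0,\ \theta_0/4<\theta<\theta_0/2\}.
\]
Within distance $2\pi$ of $\rho_0$, both $r$ and $\kappa$ vary by bounded factors. We have $K\nabla\zeta\cdot\nabla\zeta\dd x=\kappa^{-1}(\zeta_\rho^2+\zeta_\theta^2)\dd\rho\dd\theta$. Thus \eqref{picone}, with a cut-off of $\mathcal B$ at scale $\theta_0$, gives $Q(\mathcal B)\le C/\kappa$.

For $\theta_0/4<\theta<\theta_0/2$, monotonicity yields
\[
W(\rho_0,\theta_0)\le W(\rho_0,\theta)\le\frac1{\theta_0}\int_{\rho_0-\theta_0}^{\rho_0}W\dd\rho+\int_{\rho_0-\theta_0}^{\rho_0}|\partial_\rho W|\dd\rho .
\]
Multiply by $r^2/\kappa$, integrate in $\theta$, and use $\partial_\rho W=Q\,\partial_\rho u$. We obtain
\[
\theta_0\,\varpi(\rho_0,\theta_0)\le\frac C{\theta_0}+C\sup_{\mathcal B}\frac{|\partial_\rho u|}\kappa .
\]
By \eqref{mean} and \eqref{Hb}, $|\partial_\rho u|/\kappa\le C(1+|\alpha|)+C\iint(1+1/d)\,\varpi\dd\rho'\dd\theta'$. At a point of $\mathcal B$, the region $d>\theta_0/8$ contributes at most $C/\theta_0$ to this integral. In the region $d\le\theta_0/8$ we have $\varpi\le64\Theta/\theta_0^2$, so it contributes at most $C\sqrt\Theta/\theta_0$. Hence $\Theta\le C(1+|\alpha|+\sqrt\Theta)$, which is the first claim.

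Finally $\int_D\kappa/r\dd x\le C(A+\sqrt A)$, and \eqref{ang} follows.
\end{proof}

\section{A lower bound for the rotational speed}\label{secA}
By \eqref{mean}, $\bar u_s\to-(\alpha+1)$ at infinity. So $\alpha=-1$ is the threshold at which the support could become unbounded. We show that it cannot be reached, even in the limit.

\begin{prop}\label{speed}
Let $W_n$ be truncated solutions with a fixed $\Lambda$, such that $R_n\to\infty$, $\delta_n\to0$, $A_n\to A>0$, $\alpha_n\to\alpha$ and $\sup_n\int\kappa W_n<\infty$. Then $\alpha>-1$.
\end{prop}
\begin{proof}
A large fixed disc contains points where $u_n>0$ and points where $u_n\le0$. The oscillation of $u_n$ on it is bounded. So, along a subsequence, $u_n\to u$ in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$, and $W_n\rightharpoonup W$ weakly-$*$. The limit $W$ is monotone, has mass $2\pi$, and satisfies $\int\kappa W<\infty$. Also $u=\psi-\alpha s$, where $\psi$ satisfies $-L\psi=W$ and \eqref{mean}. By \eqref{pot}, $|\psi^\sharp|\le C\log(2+r)$. Since $|\{u>0\}|\le A$, we must have $\alpha\ge-1$.

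Suppose that $\alpha=-1$. Define
\[
Z=\frac{1+x\cdot\nabla u}{\kappa^2},\qquad Y=\partial_2u-2x_2Z,\qquad j=K\nabla\psi=\nabla u-Zx .
\]
Then $\dv j=-W$ and $x\cdot j=Z-1$. Thus $Z$ is the axial velocity relative to the distant fluid.

The mean $\bar Z=1-M$ lies in $L^2$, since $\int rW<\infty$. Testing $-L\psi^\sharp=W-\bar W$ with a cut-off of $\psi^\sharp$ shows that $\int K\nabla\psi^\sharp\cdot\nabla\psi^\sharp<\infty$. Hence $Z$, $u_\theta/r$, $\nabla u/\kappa$ and $Y/\kappa$ belong to $L^2(\R^2)$. Below, $\eta=\eta_0(r/T)$, where $\eta_0$ is a fixed nonincreasing cut-off equal to $1$ near $0$, and $T\to\infty$.

\smallskip
\noindent\textbf{Step 1: $\int Z^2\le\pi$.}
In the limit, $W\nabla u=\nabla\Phi$ for some $\Phi$ with $0\le\Phi\le Wu_+$. Put $\mathcal L=\frac12(|\nabla u|^2-\kappa^2Z^2)$. Then $j\cdot\nabla\partial_iu=\partial_i\mathcal L+Zj_i$. We multiply $-\dv j=W$ by $\eta\,x\cdot\nabla u$ and integrate by parts, to find
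\[
\int\eta\,(Z^2+2\Phi)=\int(-r\partial_r\eta)\Big[\frac{\kappa^2Z^2-2Z+1-u_\theta^2}{2r^2}+\Phi\Big].
\]
The term $1/(2r^2)$ contributes exactly $\pi$. The other terms on the right tend to zero. For $\Phi$, this uses $\int\kappa W<\infty$ and $u\le C\kappa$, which holds because $\bar u_s\le1-M\le C/\kappa$.

\smallskip
\noindent\textbf{Step 2: the second variation along $\partial_2$.}
Let $w\in C_c^\infty(\R^2)$ be odd in $x_2$, with $\eta=1$ on its support. We apply \eqref{picone} to $\zeta=\eta\,\partial_2u_n+w$. Put $\phi_n=\eta^2\partial_2u_n+2w$, so that $\zeta^2\ge\phi_n\partial_2u_n$. By \eqref{picone}, the right-hand side is integrable against $Q_n$. Truncating $\phi_n$ as in Lemma \ref{stab}, and using $\partial_2W_n=Q_n\partial_2u_n$, we get
\[
\int\phi_n\,\partial_2u_n\dd Q_n=\int_{\{x_2>0\}}\partial_2(K\nabla\psi_n)\cdot\nabla\phi_n .
\]
Write $\partial_2(K\nabla\psi_n)=K\nabla\partial_2u_n+\Pi_n$. Then $\Pi_n\to\Pi=-Ze_2-\kappa^{-2}Yx$ locally uniformly. The terms quadratic in $\nabla\partial_2u_n$ cancel in \eqref{picone}. Using parity and letting $n\to\infty$, we obtain
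\[
0\le\int(\partial_2u)^2K\nabla\eta\cdot\nabla\eta+K\nabla w\cdot\nabla w-\Pi\cdot\nabla(\eta^2\partial_2u+2w).
\]
Since $\kappa^2\partial_2Z=Y+x\cdot\nabla\partial_2u$, we have
\[
-\Pi\cdot\nabla\partial_2u=Z^2-\kappa^{-2}Y^2+\partial_2(Z\partial_2u-x_2Z^2).
\]
After an integration by parts, the terms containing $\nabla\eta$ are bounded by $C\int_{r>cT}(Z^2+\kappa^{-2}|\nabla u|^2)$, which tends to zero. Therefore
\begin{equation}\label{second}
0\le\int Z^2+2Z\partial_2w+|\nabla w|^2-\kappa^{-2}(Y-x\cdot\nabla w)^2 .
\end{equation}
By density, \eqref{second} also holds for smooth odd $w$ with $w=O(r^{-1})$ and $\nabla w=O(r^{-2})$. Now use Step 1 and the inequality $-\kappa^{-2}a^2\le\kappa^2k^2-2ka$. For any function $k$ with $\kappa k\in L^2$, we get
\begin{equation}\label{lin}
0\le\pi+I_1+I_2,\qquad I_1=\int|\nabla w|^2+2k\,x\cdot\nabla w+\kappa^2k^2,\qquad I_2=2\int Z\partial_2w-kY .
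\end{equation}

\smallskip
\noindent\textbf{Step 3: choice of $w$ and $k$.}
In this step $y=r^2$, primes are $y$-derivatives, and integrals in $y$ are over $(0,\infty)$. Take
\[
w=-x_2\,\sa(y),\qquad k=-x_2\,\sbb(y),\qquad\sa=\frac{46-9y}{10(2+y)^2},\qquad\sbb=\frac{16}{(2+y)^3}.
\]
For $i=1,2,3,4$, the integral $\int y^i(2+y)^{-6}\dd y$ equals $\frac1{320},\frac1{240},\frac1{80},\frac1{10}$ respectively. Hence
\[
\frac{I_1}\pi=\int\Big[2y^2\sa'^2+y\sbb(\sa+2y\sa')+\tfrac12y(1+y)\sbb^2\Big]\dd y=\frac{1013}{1500}-\frac{16}{25}+\frac{14}{15}=\frac{1453}{1500}.
\]

Only the Fourier modes $0$ and $2$ of $u$ contribute to $I_2$. Mode $0$ is described by $\bar Z=1-M$ and $r\bar u_r=(1+y)\bar Z-1$. Let $p=\frac{y(y+6)}{5(2+y)^2}$, so that $\sbb(1-y)-2(y\sa)'=-p'$. The contribution of mode $0$ to $I_2/\pi$ is
\[
\int\big[(1-M)\big(\sbb(1-y)-2(y\sa)'\big)-\sbb\big]\dd y=-\frac12\int p\,\bar W\dd y-2 .
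\]
Mode $2$ is $U(y)\cos2\theta$, where
\[
\mathcal MU=\overline{W\cos2\theta},\qquad\mathcal MU:=-\Big(\frac{2yU'}{1+y}\Big)'+\frac{2U}y .
\]
Its contribution to $I_2/\pi$ is
\[
\int\Big[\frac{2y^2(\sa'+\sbb)}{1+y}U'-\sbb\,(yU)'\Big]\dd y=-2\int SU\dd y,\qquad S=\Big(\frac{y^2(\sa'+\sbb)}{1+y}\Big)'-\frac{y\sbb'}2 .
\]
With $q=10(1+y)^2(2+y)^4/y$, we compute
\[
qS=440+584y+176y^2-9y^3,\qquad q\,\mathcal Mp=432+512y+180y^2+48y^3+4y^4 .
\]
The polynomial $q(\mathcal Mp+4S)$ has positive coefficients, and
\[
q(9\mathcal Mp-8S)=368-64y+212y^2+504y^3+36y^4>0 .
\]
Thus $-\frac14\mathcal Mp\le S\le\frac98\mathcal Mp$.

The inverse of $\mathcal M$ has a positive symmetric kernel, a multiple of $\sqrt{\kappa\kappa'}\,g_2$. Also $\mathcal M^{-1}\mathcal Mp=p$, because $p$ is bounded and $\mathcal M$ has no bounded null solution. So $\vartheta=\mathcal M^{-1}S$ satisfies $-\frac14p\le\vartheta\le\frac98p$. By Lemma \ref{mono},
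\[
-2\int SU\dd y=-2\int\vartheta\;\overline{W\cos2\theta}\dd y\le\frac12\int p\,\bar W\dd y .
\]
Hence $I_2\le-2\pi$. Now \eqref{lin} gives $0\le1+\frac{1453}{1500}-2=-\frac{47}{1500}$, a contradiction.
\end{proof}

Applied to a constant sequence, Proposition \ref{speed} proves Theorem \ref{thm1}(ii).

\section{Resolution of the fixed point problem}\label{secE}
Fix $r_0$, the profile and the interval $J$. Constants in this section may depend on these data. Let $R$ be large and put $\delta=1/R$.

\subsection{The fixed point map}
Let $\phi\in C(\overline{B_R})$ have level sets of measure zero, and let $\ve\in J$. The function $a(t)=|\{\phi>t\}|/A$ is continuous, and it is strictly decreasing on the range of $\phi$. Define $\mu$ by $a(\mu)=1$. Let $\mathcal P_\ve\phi$ vanish outside $\{\phi>\mu\}$, and on this set put
\[
\mathcal P_\ve\phi=A^{-1}f\big((\phi-\mu)/\sigma\big)\quad\text{in case (A)},\qquad\mathcal P_\ve\phi=A^{-1}g(a(\phi))\quad\text{in case (B)}.
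\]
In case (A), $\sigma$ is chosen so that the mass is $2\pi$. This is possible because the mass decreases continuously from $\Lambda$ to $0$ as $\sigma$ grows. The choice is unique. Indeed, two values $\sigma_1<\sigma_2$ would give $f(t/\sigma_1)=f(t/\sigma_2)$ for all small $t>0$, and by iteration $f$ would vanish near $0$.

By dominated convergence, $(\ve,\phi)\mapsto\mathcal P_\ve\phi$ is continuous from the uniform norm to $L^2$ on this class of functions $\phi$.

Let $\mathcal K\subset L^2(B_R)$ be the set of monotone $W$ of mass $2\pi$ with $0\le W\le\max_J\lambda$. It is closed, bounded and convex. For $W\in\mathcal K$, the function $\psi[W]+\delta x_1-\alpha s$ is strictly decreasing in $\theta\in(0,\pi)$, so its level sets are null. Put $c(W)=\frac1{2\pi}\int x_1W$. Let $\alpha_+>0$ be a constant to be chosen, and let $\operatorname{pr}$ be the projection of $\R$ onto $[-2,\alpha_+]$. Define
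\[
\mathcal T_\ve(W,\alpha)=\Big(\mathcal P_\ve\big(\psi[W]+\delta x_1-\alpha s\big),\ \operatorname{pr}\big(\alpha+c(W)-r_0\big)\Big).
\]
This map sends $\mathcal K\times[-2,\alpha_+]$ into itself. It is continuous and compact in $(\ve,W,\alpha)$, because $W\mapsto\psi[W]$ is compact into $C(\overline{B_R})$.

We use Browder's continuation theorem \cite{Br}. Let a continuous compact family of self-maps of a closed bounded convex subset of a Banach space be indexed by a compact interval. Then its fixed points contain a compact connected set that projects onto the interval. Call this set $\mathcal C_R$. Its points are truncated solutions.

\begin{lemma}\label{faces}
We can choose $\alpha_+$ independently of $R$ so that $c(W)=r_0$ on $\mathcal C_R$ for all large $R$.
\end{lemma}
\begin{proof}
If a fixed point has $c(W)\ne r_0$, then either $\alpha=\alpha_+$ and $c(W)>r_0$, or $\alpha=-2$ and $c(W)<r_0$. In both cases \eqref{pot} gives $|u-\bar u|\le C\kappa\log(2+r)$.

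Suppose that $\alpha=\alpha_+$. Then $\bar u_s\le-\alpha_+$. Fix $R_1$ with $|B_{R_1/2}|>\max_JA$. If $\alpha_+$ is large, the values of $u$ outside $B_{R_1}$ lie below its values in $B_{R_1/2}$. Hence $D\subset B_{R_1}$. On this disc $N=\sup|u-\bar u|\le C$, and $|W-\bar W|\le F(\bar u+N)-F(\bar u-N)$. The integral in $s$ of the right-hand side is at most $2N\lambda/\alpha_+$. So $c(W)\le C/\alpha_+<r_0$ for large $\alpha_+$.

Suppose that $\alpha=-2$. Then $\bar u_s\ge\frac12$ for $r\ge2$, and $\bar u_s\ge-C$ everywhere. For large $R$, the values of $u$ in $B_R\setminus B_{R-1}$ exceed its values in $B_{R/2}$. This ring has area greater than $A$, so $D$ does not meet $B_{R/2}$. By \eqref{ang}, $c(W)\ge R/2-C>r_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Take $R_n\to\infty$ and any points $(\ve_n,W_n,\alpha_n)\in\mathcal C_{R_n}$. Pass to a subsequence along which $\ve_n\to\ve$ and $\alpha_n\to\alpha$. Lemma \ref{faces} and \eqref{ang} give $\int\kappa W_n\le C$. So Proposition \ref{speed} applies and $\alpha>-1$. As in its proof, we may assume that $u_n\to u$ in $C^1_{\rm loc}$ and $W_n\rightharpoonup W$.

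Since $1-M_n\le C/\kappa$, \eqref{mean} and \eqref{pot} give
\[
u_n\le C\kappa-(\alpha_n+1)s .
\]
Hence $u_n$ and $u$ are negative outside a fixed disc. It follows that $c(W)=r_0$. Thus $W$ is not radial, and by Lemma \ref{mono} the level sets of $u$ are null. The continuity of $\mathcal P$ on the fixed disc now gives $W_n\to W$ in $L^1$. It also shows that $W$ is a helical vortex of size $\ve$ with the given profile.

Consequently the union of the sets $\mathcal C_{R_n}$ is precompact. A subsequence of them converges in Hausdorff distance to a compact connected set of helical vortices, which projects onto $J$. This proves existence and (i). If $f\in C^\infty$, elliptic bootstrapping in \eqref{semi} gives $u,W\in C^\infty$.\qed

\section{Proof of Theorem \ref{thm2}}\label{secT}
We consider a sequence of helical vortices with $\ve\to0$, and pass to subsequences freely. Put $\ell=|\log\ve|$, and normalise $\psi$ by $\bar\psi=0$ at $r=1$.

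\subsection{Preliminary estimates}
There is a point $x\in D$ with $r\ge r_0$, and a point of $B_{r_0/2}$ where $u\le0$. We compare the values of $u$ at these two points. Since $\bar\psi$ is nonincreasing and $|\psi^\sharp|\le C\ell\kappa^2$ by \eqref{pot}, we find $\alpha\le C\ell$. Recall also that $\alpha>-1$. By \eqref{ang},
\begin{equation}\label{ray}
\int r(1-\cos\theta)W\le C\ve\ell,\qquad\int\kappa W\le C .
\end{equation}
So $W\dd x\rightharpoonup\nu$, where $\nu$ has mass $2\pi$ and is carried by the ray $\{x_1\ge0,\ x_2=0\}$.

Fix a disc $B$ and a cut-off $\eta$ equal to $1$ on a larger disc, and put $\mathrm d\omega=\eta\sqrt\kappa\,W\dd x$. By \eqref{had} and \eqref{ray},
\begin{equation}\label{loc}
\varphi:=\frac\psi{\sqrt\kappa}=-\frac1{2\pi}\int\log|z-z'|\dd\omega(z')+b\quad\text{in }B,\qquad\|b\|_{C^{1,3/4}(B)}\le C .
\end{equation}
In particular $|\nabla u|\le C/\ve$ on bounded sets. Every disc of radius $2\ve$ contains a point where $u\le0$. Hence $u\le C$ on bounded sets.

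Define
\[
E=\frac{\alpha s+\mu}{2\kappa^2}-\alpha=\frac{\mu-\alpha/2}{2\kappa^2}-\frac{3\alpha}4,\qquad\text{so that}\qquad\nabla u=\sqrt\kappa\,\nabla\varphi+\Big(E+\frac u{2\kappa^2}\Big)x .
\]
Let $X$ be a smooth vector field supported in $B$. From $W\nabla u=\nabla\Phi$ we get the balance of forces
\begin{equation}\label{force}
\int\sqrt\kappa\,W\,X\cdot\nabla\varphi+\int W\Big(E+\frac u{2\kappa^2}\Big)X\cdot x=-\int\Phi\,\dv X .
\end{equation}
Let $X^z$ be the complex expression of $X$ in the coordinate $z$. Then the first term of \eqref{force} equals
\begin{equation}\label{sym}
-\frac1{4\pi}\iint\operatorname{Re}\frac{X^z(z)-X^z(z')}{z-z'}\dd\omega\dd\omega+\int X\cdot\nabla b\dd\omega .
\end{equation}

\begin{lemma}\label{core}
Suppose that $u\ge c>0$ at a bounded sequence of points, with coordinates $z_n$. Then $u(z_n+\ve y)$ converges in $C^1_{\rm loc}$ to a function $U(y)$. This function is radial about some point, has negative radial derivative, and tends to $-\infty$. Moreover $\alpha s+\mu\ge c'\ell$ at $z_n$, for some $c'>0$.
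\end{lemma}
\begin{proof}
The rescaled functions are uniformly Lipschitz, and $-Lu=W+2\alpha\kappa^{-4}$ with $\ve^2\alpha\to0$. So a limit $U$ exists, and $-\Delta U=\Omega\ge0$ with $\Omega\in L^1\cap L^\infty$. We have $U(0)\ge c$, $|\{U>0\}|<\infty$, and $\Omega=0$ on $\{U<0\}$. At Lebesgue points of $\Omega$,
\begin{equation}\label{order}
U(y)<U(y')\quad\Longrightarrow\quad\Omega(y)\le\Omega(y').
\end{equation}
By Liouville's theorem, $U$ is a logarithmic potential of $\Omega$ plus an affine function. Since $\{U>0\}$ is nonempty and has finite measure, the affine function is constant and $\Omega\not\equiv0$. Thus $U/\log|y|\to-\frac1{2\pi}\int\Omega<0$, and $\Omega$ has compact support.

We now use moving planes \cite{GNN}. Let $y^t$ be the reflection of $y$ in the boundary of $\Sigma_t=\{y\cdot e>t\}$. For large $t$ we have $\Omega(y^t)\ge\Omega(y)$ in $\Sigma_t$. Suppose that this holds for some $t$, and that $\Omega$ is not symmetric about $\partial\Sigma_t$. The function $U(y^t)-U(y)$ is the Dirichlet potential in $\Sigma_t$ of $\Omega(y^t)-\Omega(y)$. Hence it is positive, and $\partial_eU<0$ on $\partial\Sigma_t$. By compactness, it remains positive on $\Sigma_t\cap\supp\Omega$ when $t$ decreases slightly. By \eqref{order}, the inequality for $\Omega$ then persists. So the line can be moved until it is a line of symmetry. As $e$ is arbitrary, $U$ has the stated form.

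Finally, a fixed amount of mass lies within distance $C\ve$ of $z_n$. By \eqref{loc}, $\psi\ge2c'\ell$ at $z_n$ for some $c'>0$, while $u\le C$.
\end{proof}

\subsection{Divergence of the parameters}
\begin{lemma}\label{div}
We have $N:=|\alpha|+|\mu|\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ and $\mu$ converge. By Lemma \ref{core}, $u_+\to0$ locally uniformly. Hence $\Phi$ and $Wu$ tend to zero in $L^1_{\rm loc}$. For the rest of the proof, $\psi,u,E,b,\omega$ denote the limits. Then $u\le0$, so $\nu$ has no atoms.

Regard $\varpi=\omega/(2\pi)$ as a measure on the real $z$-axis, with coordinate $t$. Take $X^z=\chi(\operatorname{Re}z)$ near this axis. The kernel in \eqref{sym} is bounded, and it is continuous off the diagonal. So \eqref{force} gives in the limit
\[
\iint\frac{\chi(t)-\chi(t')}{t-t'}\dd\varpi\dd\varpi=2\int\chi\,\beta\dd\varpi,\qquad\beta=\partial_tb+\kappa^{-1/2}E\,\partial_ts\in C^{3/4}.
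\]
We use this as in the theory of equilibrium measures \cite{DKM}. For $\zeta=\xi+i\tau$ with $\tau>0$, put $m(\zeta)=\int(\zeta-t)^{-1}\dd\varpi$. Choose $\chi=\chi_0(t)/(\zeta-t)$, where $\chi_0$ is a cut-off equal to $1$ near a given compact interval $I$ inside $B$. For $\xi\in I$ we obtain
\[
\big(m(\zeta)-\beta(\xi)\big)^2=\beta(\xi)^2+2\int\frac{\chi_0(t)\beta(t)-\beta(\xi)}{\zeta-t}\dd\varpi(t)+\mathcal H(\zeta),
\]
where $\mathcal H$ is holomorphic near $I$ and real on $I$.

The right-hand side is $O(\tau^{-1/4})$. Hence $m=O(\tau^{-1/8})$, and $\varpi(\xi-\tau,\xi+\tau)\le C\tau^{7/8}$. This makes $|t-\xi|^{-1/4}$ uniformly integrable against $\varpi$. So the right-hand side extends continuously to the interior of $I$, with real values there. Its continuous square root $m-\beta$ then extends continuously as well.

It follows that $\varpi$ has a continuous density, and that $\operatorname{Re}m=\beta$ on its support. Thus $\psi$ is $C^1$ up to the axis from either side, and
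\begin{equation}\label{sheet}
\partial_1\psi=x_1\Big(\alpha+\frac u{2\kappa^2}\Big)\qquad\text{on }\supp\nu .
\end{equation}

Let $P_0=(a,0)$ be the point of $\supp\nu$ closest to the origin. We claim that $\partial_1\psi(P_0)>0$. If $a>0$, this is Hopf's lemma in $B_a$. If $a=0$, Hopf's lemma in a half-disc gives $-\partial_\theta\psi\ge cx_2$ near the origin. Then $\psi(r,0)-\psi(-r,0)\ge2cr$ in Cartesian coordinates, and the claim follows. In view of \eqref{sheet}, we must have $a>0$.

By \eqref{Hb} and \eqref{ray}, $\psi^\sharp$ has bounded averages over unit $\rho$-intervals of the ray, while $\bar\psi\to-\infty$. So there are arbitrarily large circles on which $\psi<\psi(P_0)$. Let $P_1$ be a maximum point of $\psi$ inside such a circle. By the strong maximum principle, $P_1\in\supp\nu$.

Write $\kappa_i=\kappa(P_i)$ in this paragraph, so that $\kappa_1\ge\kappa_0$. At $P_1$, \eqref{sheet} gives $u(P_1)=-2\alpha\kappa_1^2$. Hence $\alpha\ge0$. Since $\psi(P_0)\le\psi(P_1)$,
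\[
u(P_0)\le-2\alpha\kappa_1^2+\tfrac\alpha2(\kappa_1^2-\kappa_0^2)\le-2\alpha\kappa_0^2 .
\]
Now \eqref{sheet} gives $\partial_1\psi(P_0)\le0$, a contradiction.
\end{proof}

\subsection{Concentration at one point}
We may assume that $(\alpha,\mu,E)/N\to(\alpha_\infty,\mu_\infty,E_\infty)$. Then $\alpha_\infty\ge0$. Also $\mu_\infty\ge0$, since $\psi$ is locally bounded below and $|D|\to0$. Dividing \eqref{force} by $N$ shows that $xE_\infty=0$ on $\supp\nu$. The function $E_\infty$ vanishes for at most one value of $r$.

\begin{lemma}\label{axis}
If $E_\infty(0)>0$, then $\nu(\{0\})=0$.
\end{lemma}
\begin{proof}
Suppose that $m_0=\nu(\{0\})>0$. Choose $r_1$ with $E_\infty>0$ on $\overline{B_{4r_1}}$. Then $W'=W\mathbf 1_{B_{4r_1}}$ converges to $m_0\delta_0$. Let $\chi\ge0$ be a radial cut-off, equal to $1$ on $B_{2r_1}$ and supported in $B_{3r_1}$. Put $X=\nabla^\perp(x_2\chi)$. This field is even and divergence free, it equals $e_1$ on $B_{2r_1}$, and $X\cdot x=\chi x_1$.

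Write $\psi=\psi[W']+\psi_3+O(1)$. Here $\psi_3$ is the potential of $W-W'$, normalised by $\psi_3(0)=0$, and the last term is a constant. Define
\[
c_1=\int\chi x_1W,\qquad c_2=\int_{r_1<r<4r_1}x_1W,\qquad c_3=\partial_1\psi_3(0).
\]
For $x\ne0$ we have $\partial_{y_1}G(x,y)|_{y=0}=\gamma(r)x_1$ with $\gamma>0$, by Hopf's lemma applied to the first Fourier mode. By monotonicity the $c_i$ are therefore nonnegative. They do not all vanish, because $W$ is not radial. We estimate the terms of \eqref{force}, whose right-hand side is zero.

Since $Wu$ is monotone, the second integral is at least $cNc_1$. The constant in $\psi$ contributes $O(c_1)$ to the first integral.

The function $\psi_3$ is monotone. In $B_{4r_1}$ it solves $L\psi_3=0$ and has zero circular means. By Lemma \ref{mono}, its $L^1$ norm there is controlled by its first Fourier mode, and hence by $Cc_3$. So $\|\psi_3\|_{C^2(B_{3r_1})}\le Cc_3$, and $\psi_3$ contributes $(m_0+o(1))c_3$.

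The contribution of $\psi[W']$ is $\frac12\iint k\,W'W'$, where
\[
k(x,y)=\sqrt{\kappa(x)\kappa(y)}\,\big(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\big)\frac{G(x,y)}{\sqrt{\kappa(x)\kappa(y)}} .
\]
This kernel is symmetric, and $k(-x,-y)=-k(x,y)$. So the contribution equals $\iint k^e(x,y)W^o(x)W'(y)$, with
\[
W^o(x)=\tfrac12\big(W'(x)-W'(-x)\big),\qquad k^e(x,y)=\tfrac12\big(k(x,y)+k(x,-y)\big)=\tfrac12\big(k(x,y)-k(-x,y)\big).
\]
By \eqref{had}, $k$ is a Lipschitz function plus $-\frac1{2\pi}\sqrt{\kappa\kappa'}$ times the kernel in \eqref{sym}. Since $X^z$ is even, that kernel is $O(|x|+|y|)$, and its $x$-gradient is bounded for $|x|\le|y|/2$. Hence $|k^e|\le C|x|$. Also $\int|W^o|\dd\theta\le2\int W'\cos\theta\dd\theta$ by Lemma \ref{mono}. So the region $|x|<r_1$ contributes $O(c_1)$.

For $r_1<|x|<4r_1$, we have $\int k^e(x,y)W'(y)\dd y=m_0k(x,0)+o(1)$ uniformly. Since $G(\cdot,0)$ is radial, $k(x,0)=\big(\gamma(r)+\gamma_1(r)\chi\big)x_1$ with $\gamma_1$ bounded. This region therefore contributes at least $(c-o(1))c_2-Cc_1$.

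Altogether, $0\ge(cN-C)c_1+(c-o(1))c_2+(m_0+o(1))c_3>0$ for small $\ve$. This is a contradiction.
\end{proof}

If $E_\infty(0)\le0$, then $E_\infty<0$ for $r>0$, and $\nu=2\pi\delta_0$. If $E_\infty(0)>0$, Lemma \ref{axis} shows that $\nu$ is carried by the point of the ray where $E_\infty=0$. In both cases $\nu=2\pi\delta_P$ for a single point $P$, and $\alpha_\infty>0$. In particular $N\le C\alpha\le C\ell$.

\begin{lemma}\label{shrink}
We have $P=(r_0,0)$, and $D$ converges to $\{P\}$ in Hausdorff distance. Moreover Lemma \ref{core} applies at some sequence of points of $D$.
\end{lemma}
\begin{proof}
Let $t_n$ be the value of $|z|$ at which $E$ vanishes, and put $t_n=0$ if there is none. Then $(|z|-t_n)E\le0$ everywhere, and $t_n\to z(P)$. Use \eqref{force} with $X^z=z-t_n$ near $P$, multiplied by a nonnegative cut-off.

The function $X\cdot x$ is a bounded nonnegative multiple of $|z|(|z|-t_n)+t_n|z|(1-\cos\theta)$. So \eqref{ray} gives $\int WE\,X\cdot x\le C\ve\ell^2$. Since $X(P)\to0$, the terms containing $b$ and $u$ tend to zero. The double integral in \eqref{sym}, with its coefficient, tends to $-\pi\kappa(P)$. Hence $\int\Phi\dv X\ge\pi-o(1)$. As $\Phi\le Wu$, we have $u\ge c$ at some bounded sequence of points. Lemma \ref{core} then gives $N\ge c\ell$, and so $\alpha\ge c\ell$.

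On $D\cap\{r\ge1\}$ we have $\alpha s+\mu\le\psi\le C\log(2+r/\ve)$, by \eqref{pot} and \eqref{ray}. Therefore $D$ is uniformly bounded. The centroid passes to the limit, which gives $P=(r_0,0)$.

Now $E_\infty(P)=0$ means that $\mu_\infty=\alpha_\infty(2+\frac32r_0^2)>0$. So $\psi\ge c\ell$ on $D$. On the other hand, \eqref{loc} and $W\le\lambda$ give $\psi=o(\ell)$ on compact sets that avoid $P$. Hence $D\to\{P\}$.
\end{proof}

\subsection{Conclusion}
We show that $D$ is connected. Each point of $D$ is joined to the ray by a circular arc in $D$. So, if $D$ is disconnected, some circle $\{r=\text{const}\}$ misses $D$ and splits $W$ into an inner part $W_I$ and an outer part $W_O$. Both masses $m_I,m_O$ are positive.

Since $\Phi$ vanishes on that circle, \eqref{force} holds with $W$ and $\Phi$ restricted to either part. Take $X=\partial_\rho$ near $P$. Then $X^z=z$, $X\cdot x=r^2/\kappa$, and
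\[
\operatorname{Re}\frac z{z-z'}=\frac12+\frac12\mathcal N(z,z'),\qquad\mathcal N=\frac{|z|^2-|z'|^2}{|z-z'|^2}.
\]
The kernel $\mathcal N$ is antisymmetric, so it gives no self-interaction. We obtain
\[
\int W_O\frac{r^2E}\kappa=\mathcal A+O(m_O),\qquad\int W_I\frac{r^2E}\kappa=-\mathcal A+O(m_I),\qquad\mathcal A=\frac1{4\pi}\iint\mathcal N\dd\omega_O(z)\dd\omega_I(z').
\]

Let $d\to0$ be the diameter of $D$ in the variables $(\rho,\theta)$. For $t=\rho-\rho'>0$, the kernel $\mathcal N$ is comparable to $t/(t^2+(\theta-\theta')^2)$. Its mean over two centred arcs of half-lengths $a'\le a\le d$ is at least $ca^{-1}\arctan(a/t)\ge c/d$. A monotone density is a superposition of such arcs, so $\mathcal A\ge c\,m_Om_I/d$.

Hence the $W_O$-average of $r^2E/\kappa$ exceeds its $W_I$-average by at least $c/d-C$, which is positive. But $r^2E/\kappa$ is decreasing near $r_0$, since $E_\infty$ has a simple zero there with negative slope. This contradiction shows that $D$ is connected.

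By Lemmas \ref{core} and \ref{shrink}, one component of $D$ converges in $C^1$ to a disc in the $z$-plane, after dilation by $1/\ve$. This component is all of $D$. At $P$ we have $(\mathrm d\rho,\mathrm d\theta)=r_0^{-1}(\kappa_0\dd x_1,\mathrm dx_2)$, where $\kappa_0=\kappa(P)$ as in the theorem. So the disc corresponds to an ellipse with axis ratio $\kappa_0$. Its area is $\pi$, and it is centred at the origin because the centroid of $W$ is $P$.

Finally, \eqref{force} with $X=\partial_\rho$ gives $\int Wr^2E/\kappa=O(1)$. The oscillation of $E$ on $D$ is $O(\ve\ell)$. Hence $\alpha s+\mu=2\alpha\kappa_0^2+O(1)$ on $D$. By \eqref{loc}, we also have $\alpha s+\mu=\psi-u=\kappa_0\ell+O(1)$ on $D$. Thus $\alpha=\ell/(2\kappa_0)+O(1)$, and the convergence of $\vec\omega$ follows from \eqref{omega}.

Every sequence has a subsequence along which these conclusions hold, so they hold for the whole family.\qed

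\section{Proof of Theorem \ref{thm3}}\label{secK}
Now $A\to\infty$, and again we pass to subsequences. By Lemma \ref{mono}, $\int\kappa|W-\bar W|\le4\pi(1+r_0)$. So \eqref{pot} gives $|\psi^\sharp|\le C\log(2+r^2/A)$. For $r\ge1$ it also gives
\[
|\partial_s\psi^\sharp|\le C\min\{r^{-1}+A^{-1/2},\,r/A\}\le CA^{-1/2}.
\]
Since $M\le\lambda s$, we conclude that
\begin{equation}\label{oned}
u_s=-\alpha-M(s)+O(A^{-1/2})\qquad\text{for }r\ge1 .
\end{equation}
The same expansion holds for $\bar u_s$ at all $r$.

Let $R_*=\sup_Dr$ and $s_*=R_*^2/2$. Let $N=\sup_{B_{R_*}}|\psi^\sharp|$, which is positive because $W$ is not radial. On $B_{R_*}$ we have $|W-\bar W|\le F(\bar u+N)-F(\bar u-N)$. Also $\int|H|\dd\theta'\le C$. So \eqref{mean} yields
\begin{equation}\label{crit}
N\le C\kappa(R_*)\,\mathcal J,\qquad\mathcal J=\int_0^{s_*}\big[F(\bar u+N)-F(\bar u-N)\big]\dd s .
\end{equation}
In particular, a bound $\mathcal J\le CN/A$ forces $R_*\ge cA$.

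\smallskip
\noindent\textbf{Step 1: $\alpha<1$.}
Otherwise $\bar u_s\le-1$, so $\mathcal J\le2N\lambda$ and $R_*\ge cA$. But $\bar u(s_*)\ge-N$, so $D$ contains the disc $\{s<s_*-2N\}$. As $N\le C\log(2+s_*/A)$, this gives $s_*\le CA$, a contradiction. Thus $|\alpha|<1$, and \eqref{ang} gives $\int rW\le CA$.

\smallskip
\noindent\textbf{Step 2: the radial limit.}
Choose $M_1\in\{\frac14,\frac34\}$ with $|M_1+\alpha|\ge\frac14$. Let $s_1$ be the least solution of $M(s)=M_1$. Then $cA\le s_1\le CA^2$, and the circle $\{s=s_1\}$ meets $\overline D$.

Put $s=s_1+A\tau$. For bounded $\tau$ we have $\psi^\sharp=O(\log A)$. By \eqref{oned}, $\bar u/A$ converges in $C^1_{\rm loc}$ to a concave function $\phi(\tau)$. Its domain is a line or a half-line, with $0$ in its interior. We have $\phi(0)\ge0$, $\phi'(0)\ne0$ and $|\{\phi>0\}|\le\frac1{2\pi}$. So $\{\phi>0\}$ is a nonempty bounded interval, with ends $\tau_-<\tau_+$. By concavity, $\phi'\ne0$ at each zero of $\phi$.

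Since $M$ is nondecreasing, \eqref{oned} shows that $u<0$ for $\tau>\tau_++o(1)$ and for $\tau<\tau_--o(1)$. Thus $D$ lies in an $s$-interval of length $O(A)$. It follows that $R_*\le CA$ and $N=o(A)$.

\smallskip
\noindent\textbf{Step 3: the hole.}
For a patch, $\mathcal J\le\frac{2\pi}A|\{s<s_*:|\bar u|\le N\}|$. The zeros of $\phi$ are simple, so $\mathcal J\le CN/A$.

For a Lipschitz $f$, we have $\sigma\ge cA$, since otherwise the mass of $W$ would tend to $\Lambda>2\pi$. Then $F$ has Lipschitz constant $O(A^{-2})$. The integrand of $\mathcal J$ is supported in an interval of length $O(A)$, so again $\mathcal J\le CN/A$.

In both cases $R_*$ is comparable to $A$, by \eqref{crit}. Hence $D$ is far from the axis, and $\tau_\pm$ are both zeros of $\phi$. By \eqref{oned} and the implicit function theorem, $D=\{s_-(\theta)<s<s_+(\theta)\}$ with $s_\pm\in C^1$ and $s_\pm=s_1+A\tau_\pm+o(A)$. Moreover $\int Wu_s=\int\Phi_s=0$, so \eqref{oned} gives $\alpha\to-\int_0^1M\dd M=-\frac12$.

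\smallskip
\noindent\textbf{Step 4: the width of a patch.}
Let $d=\lim A/(2\pi R_*)\in(0,\infty)$. This is the limiting width of $D$, both in $r$ and in $\rho$. The functions $\pm s_\pm$ are monotone. So the numbers $a_\pm=\pm\int s_\pm\cos\theta\dd\theta$ are nonnegative, and $a=a_++a_-$ is positive. By Lemma \ref{mono}, $\int|s_\pm-\bar s_\pm|\dd\theta\le2a_\pm$.

Near $s_\pm$ we have $u_s=\mp\frac12+o(1)$. Multiplying $u(s_\pm(\theta),\theta)=0$ by $\cos\theta$ and integrating, we get
\[
\int\psi(\bar s_\pm,\theta)\cos\theta\dd\theta=\tfrac12a_\pm+o(a).
\]
On the other hand, the nonnegative density $\int W\cos\theta\dd\theta$ is carried by the ranges of $s_\pm$, with masses $2\pi a_\pm/A$. By Lemma \ref{kernel},
\[
\int\psi(\bar s_\pm,\theta)\cos\theta\dd\theta=\frac1{2d}\big(a_\pm+e^{-d}a_\mp\big)+o(a).
\]
Add the identities for the two signs and divide by $a$. This gives $d=1+e^{-d}$, so $d=d_*$. Since $A=\pi\ve^2$, we also get $R_*/\ve^2\to1/(2d_*)$.\qed

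\end{document}
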